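\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\co}{\colon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lev}{\mathrm{ev}}
\newcommand{\rev}{\widetilde{\mathrm{ev}}}
\newcommand{\lcoev}{\mathrm{coev}}
\newcommand{\rcoev}{\widetilde{\mathrm{coev}}}

\begin{document}

\title{On the modularity of the graded center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Turaev and Virelizier that the $G$-center of a spherical $G$-fusion category is $G$-modular when the ground field is algebraically closed and the neutral component has non-zero dimension. The group $G$ and the characteristic are arbitrary. The proof uses only partial traces and linear algebra. It does not assume M\"uger's theorem, which it yields for $G=\{1\}$.
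\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Categories graded by a group $G$ serve as the algebraic input of 3-dimensional Homotopy Quantum Field Theory \cite{Tu}. State sums start from a spherical $G$-fusion category, while surgery starts from a $G$-modular category. The two kinds of input are linked by the $G$-center $\zz_G(\cc)$, whose objects are the objects of $\cc$ equipped with a half-braiding against the neutral component $\cc_1$. The link is the following theorem of V.~Turaev and A.~Virelizier \cite[Theorem 1.1]{TV}.

\begin{thm}\label{thm-main}
Let $G$ be a group and let $\cc$ be a spherical $G$-fusion category over an algebraically closed field. If $\dim(\cc_1)\neq 0$, then $\zz_G(\cc)$ is $G$-modular.
\end{thm}

The proof in \cite{TV} builds the crossing as a projective limit and verifies its axioms by diagrammatic computations. It uses Hopf monads and coends for semisimplicity and finiteness. For the invertibility of the $S$-matrix it quotes M.~M\"uger \cite{Mu}, whose argument runs through a Morita equivalence and the tube algebra. Other proofs of M\"uger's theorem rest on the Hopf algebra structure of the coend of the center \cite{BV}, on factorizability and its equivalence with non-degeneracy \cite[Sections 8.6 and 8.20]{EGNO}, or on a 3-dimensional topological calculus \cite{LMWW}.

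We prove all of Theorem~\ref{thm-main}, the $S$-matrix included, without these tools. The proof has three ingredients.

The first is a one-line observation (Lemma~\ref{lem-descent}). A natural family of morphisms $X\ot M\to X\ot N$, where $X$ runs over a homogeneous component, has the form $\id_X\ot g$ as soon as it commutes with left multiplication by $\cc_1$. This produces the crossing and the $G$-braiding, and their axioms follow from the uniqueness of $g$. The pivotality of the crossing then comes down to cancelling $\dim(X)$ from an equality of dimensions. The self-duality of the twist comes down to the cyclicity of the trace.

The second is averaging over the simple objects of $\cc_1$, which gives semisimplicity as in Maschke's theorem.

The third is a trace formula. Encircle a free object of the center by an object $A$ and keep one diagonal entry of the resulting endomorphism. A weighted sum of the traces of these entries is the trace of the averaging projector on $\Hom_\cc(\un,A)$. So the multiplicity of $\un$ in $A$ is a linear combination of the numbers $S_{A,B}$ with coefficients independent of $A$, and this inverts $S$.

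Several of these ideas are known. Defining the crossing by comparing left and right multiplication on a component is due to S.~Gelaki, D.~Naidu, and D.~Nikshych \cite[Section 3.1]{GNN}, who treat finite $G$ in characteristic zero using categories of bimodules. Lemmas~\ref{lem-descent} and~\ref{lem-conj}(a) are an elementary form of their Proposition 3.1. The idempotent that we split is taken from \cite{TV}, as is the idea of comparing the two twists by closing them up. The averaging projector is M\"uger's \cite[Section 3.3]{Mu}; see also \cite{KB}, and \cite{DST} for its graded version. The deduction of semisimplicity and finiteness from this projector and the free objects is close to the one sketched by Y.~H.~Tham \cite[Section 2.1]{Th} for the ordinary center. The passage from a ``killing'' linear combination of objects to the inverse of $S$ is classical, cf.\ \cite[Section 3.1]{BK}. What we add is the reduction of the graded part to Lemma~\ref{lem-descent} and two trace arguments, and the direct derivation of the killing combination in Section~\ref{sect-S}. That derivation is akin to the use of the tube algebra in \cite[Section 5]{Mu} and of the Drinfeld map in \cite{Sh}, but we know no reference for it.

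Sections~\ref{sect-prelim} and~\ref{sect-G} fix notation and definitions. Section~\ref{sect-crossing} constructs the crossing and the $G$-braiding. Section~\ref{sect-main} reduces Theorem~\ref{thm-main} to three lemmas. These are proved in Section~\ref{sect-proofs} with the two tools set up in Section~\ref{sect-tools}.

We fix once and for all a group $G$ and an algebraically closed field $\kk$.

\section{Preliminaries on categories}\label{sect-prelim}

\subsection{Conventions}
Categories are $\kk$-linear with finite direct sums, and monoidal categories are treated as strict. We write $XY$ for the tensor product of objects. In a tensor product of morphisms, an object stands for its identity. An object is \emph{simple} if its endomorphism algebra is $\kk$. A category is \emph{split semisimple} if every object is a finite direct sum of simple objects and all morphisms between non-isomorphic simple objects vanish. Morphisms in such a category are block matrices over $\kk$. In particular, idempotents split, and every morphism $f$ satisfies $fgf=f$ for some $g$.

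\subsection{Traces}\label{sect-traces}
Consider a pivotal category with simple unit $\un$ and duality morphisms
\begin{gather*}
\lev_X\co X^*X\to\un,\qquad \lcoev_X\co\un\to XX^*,\\
\rev_X\co XX^*\to\un,\qquad \rcoev_X\co\un\to X^*X.
\end{gather*}
We suppress the isomorphisms $\un^*\cong\un$ and $(XY)^*\cong Y^*X^*$. The \emph{left partial trace} of $f\co XM\to XN$ is
$$
\tr_X(f)=(\lev_X\ot N)(X^*\ot f)(\rcoev_X\ot M)\co M\to N.
$$
The right partial trace $\tr^r_X$ of a morphism $MX\to NX$ is defined symmetrically. Set $d_X=\lev_X\rcoev_X\in\kk$. The following standard rules hold whenever they make sense:
\begin{gather}
\tr_X\bigl((X\ot b)f(X\ot a)\bigr)=b\,\tr_X(f)\,a,\qquad \tr_X(f\ot g)=\tr_X(f)\ot g,\label{T1}\\
\tr_X\bigl((u\ot N)f\bigr)=\tr_{X'}\bigl(f(u\ot M)\bigr)\qquad(f\co XM\to X'N,\ u\co X'\to X),\label{T2}\\
\tr_{XX'}(f)=\tr_{X'}(\tr_X(f)).\label{T3}
\end{gather}
In particular $d_{XX'}=d_Xd_{X'}$ and $\tr_X(X\ot g)=d_X\,g$. Hence, if $d_X\ne0$, then $X\ot g$ determines $g$. We call this \emph{cancelling} $X$. The category is \emph{spherical} if $\tr_X(f)=\tr^r_X(f)$ for all $f\co X\to X$. This scalar is then denoted $\tr(f)$.

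Suppose that the category is spherical and split semisimple, and let $i$ be simple. The spaces $\Hom(\un,i^*i)$ and $\Hom(i^*i,\un)$ are lines spanned by $\rcoev_i$ and $\lev_i$. These morphisms are therefore non-zero multiples of the inclusion and projection of the only summand $\un$ of $i^*i$, and so $d_i\neq0$. It follows that the pairing $(p,q)\mapsto\tr(pq)$ between $\Hom(M,N)$ and $\Hom(N,M)$ is perfect. The term \emph{dual bases} refers to this pairing. Let $i$ run over representatives of the simple objects, and choose dual bases $(p_{i\lambda}\co M\to i)_\lambda$ and $(q_{i\lambda}\co i\to M)_\lambda$. Then $p_{i\lambda}q_{i\mu}=\delta_{\lambda,\mu}d_i^{-1}\id_i$, whence
\begin{equation}\label{eq-res}
\id_M=\sum_{i,\lambda}d_i\,q_{i\lambda}p_{i\lambda}.
\end{equation}

\subsection{Pivotal functors}
A strong monoidal functor $(\Phi,\Phi_2,\Phi_0)$ between pivotal categories has two natural isomorphisms $\Phi^l(A),\Phi^r(A)\co\Phi(A^*)\to\Phi(A)^*$, characterized by
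\begin{align}
\lev_{\Phi(A)}\bigl(\Phi^l(A)\ot\Phi(A)\bigr)&=\Phi_0^{-1}\Phi(\lev_A)\Phi_2(A^*,A),\label{eq-l}\\
\rcoev_{\Phi(A)}&=\bigl(\Phi^r(A)\ot\Phi(A)\bigr)\Phi_2(A^*,A)^{-1}\Phi(\rcoev_A)\Phi_0.\label{eq-r}
\end{align}
The functor is \emph{pivotal} if $\Phi^l=\Phi^r$.

\section{$G$-structures and the $G$-center}\label{sect-G}

The definitions in this section are those of \cite{TV}.

\subsection{$G$-fusion categories}
A monoidal category $\cc$ is \emph{$G$-graded} if it is the direct sum of full subcategories $\cc_\alpha$, $\alpha\in G$, with $\un\in\cc_1$ and $\cc_\alpha\ot\cc_\beta\subset\cc_{\alpha\beta}$. Objects of $\cc_\alpha$ are called \emph{homogeneous} of degree $\alpha$. Such a category is \emph{$G$-fusion} if it is pivotal and split semisimple, $\un$ is simple, and each $\cc_\alpha$ has a finite non-empty set $I_\alpha$ of representatives of its simple objects. We take $\un\in I_1$, and duals of objects of $\cc_\alpha$ are taken in $\cc_{\alpha^{-1}}$. In the spherical case, $\dim(\cc_1)=\sum_{i\in I_1}d_i^2$.

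\subsection{$G$-braided categories}
A \emph{crossing} in a $G$-graded category $\zz$ consists of $\kk$-linear strong monoidal equivalences $\varphi_\alpha\co\zz\to\zz$ with $\varphi_\alpha(\zz_\beta)\subset\zz_{\alpha^{-1}\beta\alpha}$, and of monoidal natural isomorphisms $\varphi_2(\beta,\alpha)\co\varphi_\beta\varphi_\alpha\to\varphi_{\alpha\beta}$ and $\varphi_0\co 1_\zz\to\varphi_1$, subject to
\begin{gather}
\varphi_2(\gamma,\alpha\beta)_A\,\varphi_\gamma(\varphi_2(\beta,\alpha)_A)=\varphi_2(\beta\gamma,\alpha)_A\,\varphi_2(\gamma,\beta)_{\varphi_\alpha(A)},\label{eq-ass}\\
\varphi_2(\alpha,1)_A\,\varphi_\alpha((\varphi_0)_A)=\id_{\varphi_\alpha(A)}=\varphi_2(1,\alpha)_A\,(\varphi_0)_{\varphi_\alpha(A)}.\label{eq-unit}
\end{gather}
A \emph{$G$-braiding} is a family of isomorphisms $\tau_{A,X}\co AX\to X\varphi_\alpha(A)$, natural in $A\in\zz$ and $X\in\zz_\alpha$, with the following properties. For $X\in\zz_\alpha$ and $X'\in\zz_\beta$,
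\begin{align}
\tau_{AB,X}&=\bigl(X\ot(\varphi_\alpha)_2(A,B)\bigr)(\tau_{A,X}\ot\varphi_\alpha(B))(A\ot\tau_{B,X}),\label{H1}\\
\tau_{A,XX'}&=\bigl(XX'\ot\varphi_2(\beta,\alpha)_A\bigr)(X\ot\tau_{\varphi_\alpha(A),X'})(\tau_{A,X}\ot X'),\label{H2}
\end{align}
and for $B\in\zz_\beta$,
\begin{multline}\label{H3}
\bigl(\varphi_\alpha(B)\ot\varphi_2(\alpha^{-1}\beta\alpha,\alpha)_A\bigr)\,\tau_{\varphi_\alpha(A),\varphi_\alpha(B)}\\
=\bigl(\varphi_\alpha(B)\ot\varphi_2(\alpha,\beta)_A\bigr)\,(\varphi_\alpha)_2(B,\varphi_\beta(A))^{-1}\,\varphi_\alpha(\tau_{A,B})\,(\varphi_\alpha)_2(A,B).
\end{multline}
The category $\zz_1$ is then braided by $c_{A,B}=(B\ot(\varphi_0)_A^{-1})\tau_{A,B}$.

\subsection{$G$-modular categories}
Let $\zz$ be pivotal and $G$-braided. The \emph{twist} of $A\in\zz_\alpha$ is $\theta_A=\tr_A(\tau_{A,A})\co A\to\varphi_\alpha(A)$. One calls $\zz$ \emph{$G$-ribbon} if every $\varphi_\alpha$ is pivotal and, for all $A\in\zz_\alpha$,
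\begin{equation}\label{eq-ribbon}
\theta_A^*=u^*\,\varphi_{\alpha^{-1}}^l(B)\,\theta_{B^*},
\end{equation}
where $B=\varphi_\alpha(A)$ and $u=\varphi_2(\alpha^{-1},\alpha)_A^{-1}(\varphi_0)_A\co A\to\varphi_{\alpha^{-1}}(B)$. A $G$-ribbon $G$-fusion category is \emph{$G$-modular} if the matrix $S_{A,B}=\tr(c_{B,A}c_{A,B})$, indexed by representatives of the simple objects of $\zz_1$, is invertible.

\subsection{The $G$-center}\label{sect-center}
From now on, $\cc$ is a spherical $G$-fusion category and $\zz=\zz_G(\cc)$ is its \emph{$G$-center}. The letters $Y,W$ denote objects of $\cc_1$. An object of $\zz$ is an object $A\in\cc$ with a \emph{half-braiding}, that is, a natural family of isomorphisms $\sigma^A_Y\co AY\to YA$ such that
\begin{equation}\label{eq-hb}
\sigma^A_{YW}=(Y\ot\sigma^A_W)(\sigma^A_Y\ot W).
\end{equation}
We denote this object by $A$ as well. The morphisms of $\zz$ are the \emph{central} morphisms $f\co A\to B$ of $\cc$, those with $(Y\ot f)\sigma^A_Y=\sigma^B_Y(f\ot Y)$ for all $Y$. The tensor product is given by $\sigma^{AB}_Y=(\sigma^A_Y\ot B)(A\ot\sigma^B_Y)$, and $\sigma^\un_Y=\id_Y$.

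We use the same elementary facts as for the ordinary center, see \cite[Sections 3.1 and 3.2]{Mu}.
\begin{itemize}
\item For a natural family satisfying \eqref{eq-hb}, invertibility is equivalent to $\sigma^A_\un=\id_A$. The inverse of $\sigma^A_Y$ is then $(\rev_Y\ot AY)(Y\ot\sigma^A_{Y^*}\ot Y)(YA\ot\rcoev_Y)$.
\item The dual $A^*$ has a half-braiding for which the four duality morphisms of $A$ are central. So $\zz$ is spherical, with the same traces as $\cc$.
\item The image of a central idempotent inherits a half-braiding. So idempotents split in $\zz$.
\end{itemize}
Since $\sigma^A_Y$ preserves degrees, $\zz$ is $G$-graded by the degree of the underlying object. Its unit is simple.

\section{The crossing and the $G$-braiding}\label{sect-crossing}

\subsection{Enhanced braidings}
Let $\varphi$ be a crossing in $\zz$. An \emph{enhanced braiding} for $\varphi$ is a family of isomorphisms $\tau_{A,X}\co AX\to X\varphi_\alpha(A)$ in $\cc$, given for all $A\in\zz$, $\alpha\in G$, and $X\in\cc_\alpha$. It is required to be natural in $X$, to satisfy \eqref{H1} and \eqref{H2}, and to satisfy
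\begin{align}
\tau_{B,X}(f\ot X)&=(X\ot\varphi_\alpha(f))\tau_{A,X}\qquad\text{for central $f\co A\to B$},\label{E1}\\
\tau_{\un,X}&=X\ot(\varphi_\alpha)_0,\label{E2}\\
\tau_{A,Y}&=(Y\ot(\varphi_0)_A)\,\sigma^A_Y\qquad\text{for $Y\in\cc_1$}.\label{E3}
\end{align}

\begin{thm}\label{thm-crossing}
The category $\zz$ has a crossing with an enhanced braiding, and this pair is unique up to a unique isomorphism. Letting $X$ run over the homogeneous objects of $\zz$ gives a $G$-braiding in $\zz$, for which $c_{A,B}=\sigma^A_B$.
\end{thm}

The proof occupies Sections~\ref{sect-conj}--\ref{sect-braiding}.

\subsection{Conjugations}\label{sect-conj}
Fix $\alpha\in G$ and $V\in I_\alpha$. Recall that $d_V\neq0$.

\begin{lem}\label{lem-descent}
Let $\{f_X\co XM\to XN\}_{X\in\cc_\alpha}$ be a natural family such that $f_{YX}=Y\ot f_X$ for all $Y\in\cc_1$. Then $f_X=X\ot g$ for a unique $g\co M\to N$. If the $f_X$ are invertible, so is $g$.
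\end{lem}

\begin{proof}
Since $XV^*\in\cc_1$, the hypothesis and naturality give
$$
X\ot\tr_V(f_V)=(X\ot\lev_V\ot N)\,f_{XV^*V}\,(X\ot\rcoev_V\ot M)=d_V\,f_X.
$$
So $g=d_V^{-1}\tr_V(f_V)$ works, and it is unique by cancellation. For the last claim, apply this to the inverse family.
\end{proof}

Let $A,B\in\zz$. An \emph{$\alpha$-conjugation} from $A$ to $B$ is a natural family of isomorphisms $\{t_X\co AX\to XB\}_{X\in\cc_\alpha}$ such that, for all $Y\in\cc_1$,
\begin{align}
t_{YX}&=(Y\ot t_X)(\sigma^A_Y\ot X),\tag{L}\label{L}\\
t_{XY}&=(X\ot\sigma^B_Y)(t_X\ot Y).\tag{R}\label{R}
\end{align}
For example, $\sigma^A$ is a $1$-conjugation from $A$ to $A$, and $\{\id_X\}_X$ is an $\alpha$-conjugation from $\un$ to $\un$. If $t$ goes from $A$ to $B$ and $t'$ from $A'$ to $B'$, then $(t_X\ot B')(A\ot t'_X)$ is an $\alpha$-conjugation from $AA'$ to $BB'$, by the interchange law.

\begin{lem}\label{lem-conj}
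\begin{enumerate}
\item[(a)] Every $A\in\zz$ has an $\alpha$-conjugation to some $B\in\zz$. If $A\in\zz_\beta$, one can take $B\in\zz_{\alpha^{-1}\beta\alpha}$.
\item[(b)] Let $t$ and $t'$ be $\alpha$-conjugations from $A$ to $B$ and from $A'$ to $B'$, and let $f\co A\to A'$ be central. There is a unique $g\co B\to B'$ with $t'_X(f\ot X)=(X\ot g)t_X$ for all $X$. It is central, and it is invertible if $f$ is.
\item[(c)] Let $t$ be an $\alpha$-conjugation from $A$ to $B$, let $t'$ be a $\beta$-conjugation from $B$ to $C$, and let $s$ be an $\alpha\beta$-conjugation from $A$ to $C'$. There is a unique $g\co C\to C'$ with
$$
s_{XX'}=(XX'\ot g)(X\ot t'_{X'})(t_X\ot X')\qquad(X\in\cc_\alpha,\ X'\in\cc_\beta).
$$
It is a central isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Set $M=V^*AV$ and
\begin{align*}
a_X&=(\sigma^A_{XV^*}\ot V)(AX\ot\rcoev_V)\co AX\to XM,\\
b_X&=d_V^{-1}(AX\ot\lev_V)(\sigma^A_{XV^*}\ot V)^{-1}\co XM\to AX.
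\end{align*}
Then $b_Xa_X=\id$. By \eqref{eq-hb},
$$
a_{YX}=(Y\ot a_X)(\sigma^A_Y\ot X),\qquad b_{YX}=(\sigma^A_Y\ot X)^{-1}(Y\ot b_X).
$$
Lemma~\ref{lem-descent} gives $a_Xb_X=X\ot e$, and $e$ is an idempotent of $M$. Split it as $e=qp$ with $pq=\id_B$, taking $B$ in the degree of $M$ when $A$ is homogeneous. The family $t_X=(X\ot p)a_X$ satisfies \eqref{L} and has inverse $b_X(X\ot q)$.

For fixed $W\in\cc_1$, the family $t_{XW}(t_X\ot W)^{-1}$ satisfies the hypothesis of Lemma~\ref{lem-descent}, by \eqref{L}. So there is a unique isomorphism $\sigma^B_W\co BW\to WB$ for which \eqref{R} holds. It is natural in $W$ by cancellation. Expanding $t_{VYW}$ by \eqref{R} in one step and in two steps, and cancelling $V$, gives \eqref{eq-hb} for $\sigma^B$.

(b) By \eqref{L} and the centrality of $f$, Lemma~\ref{lem-descent} applies to $t'_X(f\ot X)t_X^{-1}$ and provides $g$. Evaluating this family at $VY$ and using \eqref{R} gives
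$$
VY\ot g=V\ot\bigl(\sigma^{B'}_Y(g\ot Y)(\sigma^B_Y)^{-1}\bigr).
$$
Thus $g$ is central.

(c) Set $h_{X,X'}=s_{XX'}\bigl((X\ot t'_{X'})(t_X\ot X')\bigr)^{-1}$. Conditions \eqref{L} and \eqref{R} give
\begin{gather*}
h_{YX,X'}=Y\ot h_{X,X'},\qquad h_{XY,X'}=h_{X,YX'},\\
h_{X,X'Y}=(XX'\ot\sigma^{C'}_Y)(h_{X,X'}\ot Y)(XX'\ot\sigma^C_Y)^{-1}.
\end{gather*}
By the first identity and Lemma~\ref{lem-descent}, $h_{X,X'}=X\ot k_{X'}$, where $k_{X'}$ is invertible and natural in $X'$. By the second, $k_{YX'}=Y\ot k_{X'}$, so that $k_{X'}=X'\ot g$ with $g$ invertible. By the third, $g$ is central.
\end{proof}

\subsection{The crossing}\label{sect-phi}
For each $A\in\zz$ and $\alpha\in G$, use Lemma~\ref{lem-conj}(a) to choose an object $\varphi_\alpha(A)$ and an $\alpha$-conjugation $\{\tau_{A,X}\}_X$ from $A$ to $\varphi_\alpha(A)$. We read the conditions on an enhanced braiding as definitions. By Lemma~\ref{lem-conj}(b), formula \eqref{E1} defines $\varphi_\alpha(f)$, and uniqueness makes $\varphi_\alpha$ a $\kk$-linear functor. By the same lemma with $f=\id$, applied to the three examples of conjugations above, formulas \eqref{E3}, \eqref{E2}, and \eqref{H1} define central isomorphisms $(\varphi_0)_A$, $(\varphi_\alpha)_0$, and $(\varphi_\alpha)_2(A,B)$. By Lemma~\ref{lem-conj}(c), formula \eqref{H2} defines a central isomorphism $\varphi_2(\beta,\alpha)_A$.

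To check the axioms, write $[A_1,\dots,A_m\mid X_1,\dots,X_n]$ for the isomorphism that moves each of $A_1,\dots,A_m$ across each of $X_1,\dots,X_n$, using $mn$ copies of $\tau$. By the interchange law, the order of the moves does not matter. Thus $[A\mid X]=\tau_{A,X}$, and the last two factors in \eqref{H1} and \eqref{H2} form $[A,B\mid X]$ and $[A\mid X,X']$ respectively. Say that $g$ \emph{carries} $t$ to $t'$ if $(U\ot g)t=t'$, where $U$ is the product of the $X$'s. If the $X$'s are simple and $t$ is invertible, at most one morphism does so.

The definitions say that $(\varphi_\alpha)_2$ erases a comma to the left of the bar and that $\varphi_2$ erases one to the right. Likewise, $(\varphi_\alpha)_0$ and $\varphi_0$ insert a letter $\un$ on the left and on the right, respectively. By \eqref{E1}, applying $\varphi_\beta$ to a morphism lets it do the same job after one more move, across an object of degree $\beta$. So the two sides of each axiom carry the same source to the same target, and are equal. Here is the list, for simple $X,X',X''$ of degrees $\alpha,\beta,\gamma$ and central $f\co A\to A'$, $f'\co B\to B'$.
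$$
\begin{array}{l|l|l}
\text{axiom}&\text{source}&\text{target}\\ \hline
(\varphi_\alpha)_2\text{ is natural}&[A,B\mid X]&[A'B'\mid X](f\ot f'\ot X)\\
(\varphi_\alpha)_2\text{ is associative}&[A,B,C\mid X]&[ABC\mid X]\\
(\varphi_\alpha)_0\text{ is a two-sided unit}&[A\mid X]&[A\mid X]\\
\varphi_2(\beta,\alpha)\text{ is natural}&[A\mid X,X']&[A'\mid XX'](f\ot XX')\\
\varphi_2(\beta,\alpha)\text{ respects products}&[A,B\mid X,X']&[AB\mid XX']\\
\varphi_2(\beta,\alpha)\text{ respects units}&\id_{XX'}&[\un\mid XX']\\
\text{\eqref{eq-ass}}&[A\mid X,X',X'']&[A\mid XX'X'']\\
\text{\eqref{eq-unit}}&[A\mid X]&[A\mid X]
\end{array}
$$
In the fifth line, for instance, one side is $(\varphi_{\alpha\beta})_2(A,B)\bigl(\varphi_2(\beta,\alpha)_A\ot\varphi_2(\beta,\alpha)_B\bigr)$, which passes through $[A,B\mid XX']$. The other side is
$$
\varphi_2(\beta,\alpha)_{AB}\;\varphi_\beta\bigl((\varphi_\alpha)_2(A,B)\bigr)\;(\varphi_\beta)_2(\varphi_\alpha(A),\varphi_\alpha(B)),
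$$
whose two rightmost factors carry the source to $[AB\mid X,X']$.

Since $(\varphi_0)_A=\tau_{A,\un}$, formulas \eqref{E1}, \eqref{H1}, and \eqref{E2} at $X=\un$ say that $\varphi_0$ is natural and monoidal. Finally, $\varphi_{\alpha^{-1}}$ is a quasi-inverse of $\varphi_\alpha$. Hence $\varphi$ is a crossing and $\tau$ is an enhanced braiding.

Conversely, take any crossing with an enhanced braiding. Put $Y\in\cc_1$ in place of $X$ or $X'$ in \eqref{H2}, and use \eqref{E1}, \eqref{E3}, and \eqref{eq-unit}. This gives \eqref{L} and \eqref{R} for $\{\tau_{A,X}\}_X$. So the pair arises from the above construction, for some choice of conjugations. For two choices, Lemma~\ref{lem-conj}(b) gives unique central isomorphisms $\varphi_\alpha(A)\to\varphi'_\alpha(A)$ carrying $\tau$ to $\tau'$. They intertwine all the remaining data, because these data are determined by $\tau$ and $\tau'$.

\subsection{The $G$-braiding}\label{sect-braiding}
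Let $A\in\zz$ and $B\in\zz_\beta$. The naturality of $\tau_{A,-}$ at $\sigma^B_Y$ reads
$$
\tau_{A,YB}(A\ot\sigma^B_Y)=(\sigma^B_Y\ot\varphi_\beta(A))\,\tau_{A,BY}.
$$
By \eqref{L} and \eqref{R}, this says that $\tau_{A,B}$ is central. The naturality of $\tau_{A,-}$ at $\tau_{B,X}$, for $X\in I_\alpha$, reads
$$
\tau_{A,X\varphi_\alpha(B)}(A\ot\tau_{B,X})=(\tau_{B,X}\ot\varphi_{\beta\alpha}(A))\,\tau_{A,BX}.
$$
Let $g$ and $g'$ be the left and right sides of \eqref{H3}. By \eqref{H2}, the left side of the last equality is $(X\ot g)[A,B\mid X]$, and its right side is
$$
\bigl(X\varphi_\alpha(B)\ot\varphi_2(\alpha,\beta)_A\bigr)\,[B,\varphi_\beta(A)\mid X]\,(\tau_{A,B}\ot X).
$$
By \eqref{H1} and \eqref{E1}, the latter is $(X\ot g')[A,B\mid X]$. So $g=g'$, and $\tau$ is a $G$-braiding. The formula $c_{A,B}=\sigma^A_B$ is \eqref{E3}. This proves Theorem~\ref{thm-crossing}.

\subsection{Remark}
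The $G$-braiding of \cite{TV} is defined by restricting a natural family $\tau_{A,X}$, from which we borrow the word ``enhanced''. That family satisfies \eqref{H1}, \eqref{H2}, and \eqref{E2} by \cite[Lemma 4.8]{TV}. It satisfies \eqref{E3} because it is built from $\sigma^A_{XV^*}$, which factors by \eqref{eq-hb} when $X,V\in\cc_1$. By uniqueness, the structure of Theorem~\ref{thm-crossing} is the one considered in \cite{TV}. This comparison plays no part in our proofs.

\section{The modularity theorem}\label{sect-main}

\subsection{Three lemmas}
From now on we assume that $\Delta=\dim(\cc_1)$ is non-zero, and we give $\zz$ the structure of Theorem~\ref{thm-crossing}.

\begin{lem}\label{lem-fusion}
The category $\zz$ is $G$-fusion.
\end{lem}

\begin{lem}\label{lem-S}
The $S$-matrix of $\zz_1$ is invertible.
\end{lem}

\begin{lem}\label{lem-ribbon}
The category $\zz$ is $G$-ribbon.
\end{lem}

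These lemmas are proved, in this order, in Section~\ref{sect-proofs}.

\subsection{Proof of Theorem~\ref{thm-main}}
Theorem~\ref{thm-crossing} makes $\zz$ a pivotal $G$-braided category. Lemmas~\ref{lem-fusion}--\ref{lem-ribbon} are the three conditions in the definition of $G$-modularity.\qed

\section{Averages and free objects}\label{sect-tools}

\subsection{Averages}
The \emph{average} of a natural family $\{f_Y\co YM\to YN\}_{Y\in\cc_1}$ is
$$
\langle f_Y\rangle_Y=\Delta^{-1}\sum_{i\in I_1}d_i\,\tr_i(f_i)\co M\to N.
$$
The next lemma is the usual handle-slide property. It plays the role of the translation invariance of the mean over a finite group.

\begin{lem}\label{lem-slide}
For all $W\in\cc_1$, we have $\langle f_{YW}\rangle_Y=W\ot\langle f_Y\rangle_Y$.
\end{lem}

\begin{proof}
For $i,j\in I_1$, choose dual bases $p_\lambda\co i\to jW^*$ and $q_\lambda\co jW^*\to i$; we omit $i,j$ from the notation. Bend the strand $W$ to get bases
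\begin{align*}
\bar p_\lambda&=(j\ot\lev_W)(p_\lambda\ot W)\co iW\to j,\\
\bar q_\lambda&=(q_\lambda\ot W)(j\ot\rcoev_W)\co j\to iW.
\end{align*}
These are again dual, since $\bar p_\lambda\bar q_\mu=\tr^r_{W^*}(p_\lambda q_\mu)$. Set
$$
k_j=(j\ot\rcoev_W\ot N)\,f_j\,(j\ot\lev_W\ot M).
$$
Formula \eqref{eq-res} for $iW$ and the naturality of $f$ give
$$
f_{iW}=\sum_{j,\lambda}d_j\,(\bar q_\lambda\ot N)f_j(\bar p_\lambda\ot M)=\sum_{j,\lambda}d_j\,(q_\lambda\ot WN)\,k_j\,(p_\lambda\ot WM).
$$
By \eqref{T2} and formula \eqref{eq-res} for $jW^*$,
$$
\sum_id_i\,\tr_i(f_{iW})=\sum_jd_j\,\tr_{jW^*}\Bigl(k_j\sum_{i,\lambda}d_i\,(p_\lambda q_\lambda\ot WM)\Bigr)=\sum_jd_j\,\tr_{jW^*}(k_j).
$$
Finally, \eqref{T3}, \eqref{T1}, and the zigzag identities give
\[
\tr_{jW^*}(k_j)=\tr_{W^*}(\rcoev_W\lev_W)\ot\tr_j(f_j)=W\ot\tr_j(f_j).\qedhere
\]
\end{proof}

For $A,B\in\zz$ and $g\in\Hom_\cc(A,B)$, set
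$$
P(g)=\bigl\langle\sigma^B_Y(g\ot Y)(\sigma^A_Y)^{-1}\bigr\rangle_Y.
$$

\begin{lem}\label{lem-P}
The map $P$ is a projector of $\Hom_\cc(A,B)$ onto $\Hom_\zz(A,B)$. Moreover, $P(bga)=bP(g)a$ for central $a$ and $b$.
\end{lem}

\begin{proof}
Let $f_Y$ be the family being averaged. If $g$ is central, then $f_Y=Y\ot g$, and so $P(g)=g$. For any $g$, formula \eqref{eq-hb} gives
$$
f_{YW}=(Y\ot\sigma^B_W)(f_Y\ot W)(Y\ot\sigma^A_W)^{-1}.
$$
Average over $Y$. By Lemma~\ref{lem-slide} and \eqref{T1}, we get $W\ot P(g)=\sigma^B_W(P(g)\ot W)(\sigma^A_W)^{-1}$. So $P(g)$ is central. The last claim follows from \eqref{T1}.
\end{proof}

\subsection{Free objects}
For $X\in\cc_\alpha$, set $F(X)=\bigoplus_{i\in I_1}i^*Xi\in\cc_\alpha$. Let $\eta_X\co X\to F(X)$ and $\varepsilon_X\co F(X)\to X$ be the inclusion and the projection of the summand $i=\un$.

\begin{lem}\label{lem-free}
The object $F(X)$ has a half-braiding with the following properties.
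\begin{enumerate}
\item[(a)] For $A\in\zz$, every $f\in\Hom_\cc(X,A)$ has the form $g\eta_X$ with $g\co F(X)\to A$ central.
\item[(b)] For $Y\in\cc_1$ and dual bases $p_\lambda\co Y\to\un$ and $q_\lambda\co\un\to Y$,
$$
(Y\ot\varepsilon_X)\,\sigma^{F(X)}_Y\,(\eta_X\ot Y)=\sum_\lambda(q_\lambda\ot X)(X\ot p_\lambda).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $F=F(X)$. A family natural in $Y\in\cc_1$ amounts to an arbitrary choice of its components at the objects $i\in I_1$. Let $\partial_Y\co XY\to YF$ be the natural family whose component at $i$ is $\lcoev_i\ot Xi$ followed by the inclusion $i\,i^*Xi\to iF$. Note that $\partial_\un=\eta_X$. By duality, for any $M,N\in\cc$, the map
\begin{equation}\label{eq-univ}
g\longmapsto\{(Y\ot g)(\partial_Y\ot M)\}_Y
\end{equation}
is a bijection from $\Hom_\cc(FM,N)$ to the natural families $XYM\to YN$. So we may define $\sigma^F_W\co FW\to WF$ by
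\begin{equation}\label{eq-sigmaF}
(Y\ot\sigma^F_W)(\partial_Y\ot W)=\partial_{YW}.
\end{equation}
The injectivity of \eqref{eq-univ} shows that $\sigma^F$ is natural and that $\sigma^F_\un=\id$. It also shows that $\sigma^F_{WW'}=(W\ot\sigma^F_{W'})(\sigma^F_W\ot W')$, since both sides are sent to $\partial_{YWW'}$. Thus $\sigma^F$ is a half-braiding.

(a) Define $g$ by $(Y\ot g)\partial_Y=\sigma^A_Y(f\ot Y)$. Taking $Y=\un$ gives $g\eta_X=f$. The map \eqref{eq-univ} sends both $\sigma^A_W(g\ot W)$ and $(W\ot g)\sigma^F_W$ to $\sigma^A_{YW}(f\ot YW)$. So $g$ is central.

(b) By \eqref{eq-sigmaF}, the left side is $(Y\ot\varepsilon_X)\partial_Y$. Expand $\id_Y$ by \eqref{eq-res} and use the naturality of $\partial$. Only the terms with $i=\un$ survive $\varepsilon_X$, and they give the right side.
\end{proof}

\section{Proof of Lemmas~\ref{lem-fusion}--\ref{lem-ribbon}}\label{sect-proofs}

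\subsection{Proof of Lemma~\ref{lem-fusion}}
The Hom-spaces of $\zz$ are finite-dimensional and its idempotents split. So each object is a finite direct sum of indecomposable objects, that is, of non-zero objects having no idempotents except $0$ and $\id$.

Let $f$ be a non-zero central morphism between indecomposable objects. Choose $g$ in $\cc$ with $fgf=f$. By Lemma~\ref{lem-P}, $fP(g)f=f$. Hence $P(g)f$ and $fP(g)$ are non-zero idempotents in $\zz$. They are therefore identities, and $f$ is invertible. In particular, the endomorphisms of an indecomposable object form a finite-dimensional division algebra over $\kk$, which must be $\kk$. So $\zz$ is split semisimple.

For $j\in I_\alpha$, the object $F(j)\in\zz_\alpha$ is non-zero, so $\zz_\alpha$ has a simple object. Each simple $A\in\zz_\alpha$ receives a non-zero morphism in $\cc$ from some $j\in I_\alpha$. By Lemma~\ref{lem-free}(a), $A$ is then a summand of $F(j)$ in $\zz$. As $I_\alpha$ is finite, there are only finitely many such $A$ up to isomorphism.\qed

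\subsection{Proof of Lemma~\ref{lem-S}}\label{sect-S}
Let $J$ be a set of representatives of the simple objects of $\zz_1$. By Lemma~\ref{lem-fusion} and Section~\ref{sect-traces}, $J$ is finite and $d_B\neq0$ for $B\in J$. For $A,B\in\zz_1$, let
$$
h_A(B)=\tr_A(\sigma^B_A\sigma^A_B)\in\End_\zz(B)
$$
be the result of encircling $B$ by $A$. It is natural in $B\in\zz_1$. For $B\in J$, it is the scalar $\chi_B(A)=S_{A,B}/d_B$, where $S_{A,B}=\tr(\sigma^B_A\sigma^A_B)$ is now defined for all $A\in\zz_1$. By \eqref{T3} and \eqref{T1},
$$
h_{AA'}(B)=\tr_{A'}\bigl(\sigma^B_{A'}(h_A(B)\ot A')\sigma^{A'}_B\bigr),
$$
and hence
\begin{equation}\label{eq-mult}
\chi_B(AA')=\chi_B(A)\,\chi_B(A')\qquad(B\in J).
\end{equation}

Now encircle the free object $F(j)$, for $j\in I_1$. Take dual bases $p_\lambda\co A\to\un$ and $q_\lambda\co\un\to A$ in $\cc$. The naturality of $\sigma^A$, Lemma~\ref{lem-free}(b), and \eqref{T2} give
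\begin{align*}
\varepsilon_j\,h_A(F(j))\,\eta_j&=\tr_A\bigl((A\ot\varepsilon_j)\,\sigma^{F(j)}_A\,(\eta_j\ot A)\,\sigma^A_j\bigr)\\
&=\sum_\lambda(j\ot p_\lambda)\,\sigma^A_j\,(q_\lambda\ot j).
\end{align*}
Take the trace, multiply by $d_j/\Delta$, and sum over $j$. The right side becomes $\sum_\lambda p_\lambda P(q_\lambda)$, which is the trace of the linear operator $P$ on $\Hom_\cc(\un,A)$. By Lemma~\ref{lem-P}, we obtain the following equality in $\kk$:
\begin{equation}\label{eq-trace}
\Delta^{-1}\sum_{j\in I_1}d_j\,\tr\bigl(\varepsilon_j\,h_A(F(j))\,\eta_j\bigr)=\dim_\kk\Hom_\zz(\un,A).
\end{equation}
Let $e_{j,B}$ be the projector of $F(j)$ onto its $B$-isotypic component in $\zz_1$. By naturality, $h_A(F(j))=\sum_{B\in J}\chi_B(A)\,e_{j,B}$. So \eqref{eq-trace} reads
$$
\sum_{B\in J}w_B\,\chi_B(A)=\dim_\kk\Hom_\zz(\un,A),
$$
where the scalars $w_B=\Delta^{-1}\sum_jd_j\,\tr(\varepsilon_je_{j,B}\eta_j)$ do not depend on $A$. Apply this to $AC^*$ with $A,C\in J$. By \eqref{eq-mult},
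$$
\sum_{B\in J}S_{A,B}\;\frac{w_B\,S_{C^*,B}}{d_B^2}=\delta_{A,C}.
$$
The square matrix $S$ thus has a right inverse.\qed

\subsection{Proof of Lemma~\ref{lem-ribbon}}
We first show that $\Phi=\varphi_\alpha$ is pivotal. By naturality and Lemma~\ref{lem-fusion}, it suffices to compare $\Phi^l(A)$ and $\Phi^r(A)$ for simple $A\in\zz$. These are isomorphisms between simple objects, so $\Phi^r(A)=\kappa\,\Phi^l(A)$ with $\kappa\in\kk$. Formulas \eqref{eq-r} and \eqref{eq-l} give
$$
d_{\Phi(A)}=\lev_{\Phi(A)}\rcoev_{\Phi(A)}=\kappa\,\Phi_0^{-1}\Phi(\lev_A\rcoev_A)\Phi_0=\kappa\,d_A.
$$
On the other hand, $AV\cong V\Phi(A)$ for $V\in I_\alpha$, whence $d_{\Phi(A)}=d_A\neq0$. So $\kappa=1$.

It remains to prove \eqref{eq-ribbon}. Let $A\in\zz_\alpha$, take $B$ and $u$ as in \eqref{eq-ribbon}, and set $\psi=\varphi_{\alpha^{-1}}$. For $X\in\cc_\alpha$, consider
\begin{align*}
t&=\tau_{A,X}\co AX\to XB,\\
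t'&=(X^*\ot u^{-1})\,\tau_{B,X^*}\co BX^*\to X^*A,\\
s&=(X^*\ot u^*\psi^l(B))\,\tau_{B^*,X^*}\co B^*X^*\to X^*A^*.
\end{align*}
We claim that $s=t^*$. By \eqref{H2} and \eqref{E3}, $(X\ot t')(t\ot X^*)=\sigma^A_{XX^*}$. Composing with $A\ot\lcoev_X$ gives $\lcoev_X\ot A$, by naturality. After bending the strand $X$, this says that $t'm=\id_{X^*A}$, where
$$
m=(\lev_X\ot BX^*)(X^*\ot t\ot X^*)(X^*A\ot\lcoev_X).
$$
Next, $\lev_A(u^*\ot u^{-1})=\lev_{\psi(B)}$. So \eqref{eq-l}, \eqref{H1}, \eqref{E1}, and \eqref{E2} give
$$
(X^*\ot\lev_A)(s\ot A)(B^*\ot t')=\bigl(X^*\ot\psi_0^{-1}\psi(\lev_B)\bigr)\tau_{B^*B,X^*}=\lev_B\ot X^*.
$$
Compose on the right with $B^*\ot m$ and bend the strand $A$. The result is
$$
s=(\lev_B\ot X^*A^*)(B^*\ot m\ot A^*)(B^*X^*\ot\lcoev_A)=t^*,
$$
as claimed.

Take $X=B$, which has degree $\alpha$. The right side of \eqref{eq-ribbon} is then
$$
\tr_{B^*}(s)=\tr_{B^*}(\tau_{A,B}^*)=\bigl(\tr^r_B(\tau_{A,B})\bigr)^*.
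$$
So we must show that $\theta_A=\tr^r_B(\tau_{A,B})$. For any $g\in\Hom_\cc(B,A)$,
\begin{align*}
\tr(g\,\theta_A)&=\tr\bigl((A\ot g)\tau_{A,A}\bigr)=\tr\bigl(\tau_{A,A}(A\ot g)\bigr)\\
&=\tr\bigl((g\ot B)\tau_{A,B}\bigr)=\tr\bigl(g\,\tr^r_B(\tau_{A,B})\bigr).
\end{align*}
Here we used, in turn, \eqref{T3}, the cyclicity of the trace, the naturality of $\tau_{A,-}$ on $\cc_\alpha$, and sphericity. The trace pairing of $\cc$ is perfect, so \eqref{eq-ribbon} follows.\qed

\end{document}
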